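# A short proof of the finite type classification of cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fomin–Zelevinsky classification of cluster algebras of finite type, for sign-skew-symmetric exchange matrices and arbitrary coefficient semifields. A Dynkin seed is found by minimizing one Laurent monomial. Conversely, a cluster variable missing from one explicit sequence of seeds would produce a nonzero nonnegative vector whose image under the longest element of the Weyl group is also nonnegative. The only results quoted are classical facts about root systems.

## 1. Introduction

### 1.1. The theorem

An integer matrix $B=(b_{ij})$ indexed by $I=\{1,\dots,n\}$ is *sign-skew-symmetric* if $b_{ij}$ and $-b_{ji}$ always have the same sign. We call it an *exchange matrix* if every matrix in its mutation class is sign-skew-symmetric. These are exactly the matrices that define cluster algebras $\mathcal A(B,\mathbf p)$. Seeds and mutations are recalled in §2.

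The *Cartan counterpart* $A(B)$ has entries $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\ne j$. A sign-skew-symmetric matrix $B$ is a *Dynkin matrix* if $A(B)$ is a Cartan matrix of finite type.

**Theorem** (Fomin–Zelevinsky [FZ2]).

**(A)** *For any exchange matrix $B$ and any normalized coefficients $\mathbf p$ in any semifield, the following are equivalent:*

- (i) *$\mathcal A(B,\mathbf p)$ is of finite type, that is, it has finitely many seeds;*
- (ii) *$\mathcal A(B,\mathbf p)$ has finitely many cluster variables;*
- (iii) *every $B'$ in the mutation class of $B$ satisfies $|b'_{ij}b'_{ji}|\le3$ for all $i,j$;*
- (iv) *$B$ is mutation equivalent to a Dynkin matrix.*

**(B)** *Every Dynkin matrix is an exchange matrix. Two Dynkin matrices are mutation equivalent up to relabeling if and only if their Cartan counterparts agree up to relabeling.*

Condition (iv) does not involve $\mathbf p$, so the algebras in a series $\mathcal A(B,-)$ are simultaneously of finite or infinite type. Strong isomorphism of series amounts to mutation equivalence up to relabeling, since a strong isomorphism carries seeds to seeds and mutations act bijectively on coefficient tuples. Thus (B) gives the bijection between series of finite type and Cartan matrices of finite type. We obtain the main theorem [FZ2, Theorem 1.4] and, using Lemma 1 to choose orientations, Theorems 1.5–1.8 of that paper.

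### 1.2. Previous proofs

In [FZ2], the implication (iv)⇒(i) uses generalized associahedra [FZ3], their polytopality [CFZ], and rank two periodicity [FZ1]. The converse is a case analysis of diagram mutations.

The textbook proof [FWZ, Chapter 5] treats (iv)⇒(i) type by type, using triangulations, folding, and a computer verification in type $E$. For the converse it follows [FZ2].

Uniform descriptions of the seeds in Dynkin type also come from sortable elements [RS] and, in the simply laced case, from cluster categories [CK]. Each rests on a substantial theory. An elementary proof of (iv)⇒(iii) is given in [BGZ].

### 1.3. What is new

The contribution is the proof. To my knowledge, its two main steps are new.

1. **Finding a Dynkin seed (Lemma 4).** Minimizing the variable $\hat y_v$ makes the vertex $v$ a source. Repeating this turns the graph into a forest. This replaces the case analysis of diagrams.
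2. **Proving finiteness (Proposition 6).** Positivity of denominators forces every cluster variable to occur along one reduced word for $w_0$. This replaces the construction of a model for the set of seeds.

Sections 2–5 prove [FZ2, Theorem 1.4]. They use no earlier theorem about cluster algebras, not even the Laurent phenomenon. Individual Dynkin types appear there only in a final comparison of numerical invariants. Section 6 adds criterion (iii). The further structural results [FZ2, Theorems 1.9–1.13] are neither used nor reproved.

Two known ingredients are proved here in full. Lemma 3 and its proof are due to Assem, Reutenauer and Smith [ARS]. Proposition 5, the positivity of denominators, was conjectured in [FZ4] and proved for skew-symmetrizable matrices by Cao and Li [CL] using scattering diagrams. Our elementary proof of it draws on upper bounds [BFZ], their description by blow-ups [GHK], and the irreducibility argument of [GLS]. The link between denominators and divisibility is developed in [CKQ]. The tropical recurrence in §5 is familiar from [FZ3, FZ4]; compare also [Rin].

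### 1.4. Classical facts used

For a Cartan matrix $A$ of finite type, the Weyl group acts on the simple roots by $s_j\alpha_i=\alpha_i-a_{ij}\alpha_j$. Let $N$ be the number of positive roots and $w_0$ the longest element.

**(R1)** [Kac, §§4.3, 4.8] A generalized Cartan matrix $A$ is of finite type if there is a real row vector $u$ such that $u$ and $uA$ have strictly positive entries. The matrices of finite type are the direct sums of those of types $A_n,\dots,G_2$. Their graphs are forests, and they satisfy $a_{ij}a_{ji}\le3$ for $i\ne j$.

**(R2)** [Hum, §§1.6–1.8] The element $w_0$ has length $N$ and sends positive roots to negative roots. If $k_1\dots k_r$ is a reduced word, the roots $s_{k_1}\cdots s_{k_{m-1}}\alpha_{k_m}$, $1\le m\le r$, are positive and distinct.

**(R3)** [St], [Bou, Ch. V, §6, Exercise 2] Suppose the graph of $A$ is connected, with bipartition $I_+\sqcup I_-$ and Coxeter number $h$. Listing the elements of $I_+,I_-,I_+,\dots$, with $h$ blocks in all, gives a reduced word for $w_0$.

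One further fact, about extended Dynkin diagrams, is stated and used in §6.

## 2. Preliminaries

### Seeds and mutations

Let $(\mathbb P,\oplus,\cdot)$ be a semifield. A *seed* consists of an exchange matrix $B$, free generators $x_1,\dots,x_n$ of the ambient field $\mathcal F$ over $\operatorname{Frac}\mathbb{ZP}$, and elements $p_j^\pm\in\mathbb P$ with $p_j^+\oplus p_j^-=1$. We use labeled seeds, which does not affect finiteness. The ratio $y_j=p_j^+/p_j^-$ determines $p_j^+=y_j/(1\oplus y_j)$ and $p_j^-=1/(1\oplus y_j)$.

With $[b]_+=\max(b,0)$, put
$$M_k^\pm=p_k^\pm\prod_i x_i^{[\pm b_{ik}]_+},\qquad P_k=M_k^++M_k^-,\qquad \hat y_k=\frac{M_k^+}{M_k^-}=y_k\prod_i x_i^{b_{ik}}.$$

The *mutation* $\mu_k$ replaces $x_k$ by $x_k'=P_k/x_k$, inverts $y_k$, and negates row and column $k$ of $B$. For $i,j\ne k$ it sets
$$x_j'=x_j,\qquad b'_{ij}=b_{ij}+[\varepsilon b_{ik}]_+\,b_{kj},\qquad y_j'=y_j\,(p_k^\varepsilon)^{b_{kj}},\tag{1}$$
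where $\varepsilon$ is the sign of $b_{kj}$ (either sign if $b_{kj}=0$). It is an involution. The seeds of $\mathcal A(B,\mathbf p)$ are those obtained from the initial one by mutations, and their entries $x_i$ are the *cluster variables*.

By (1), $\hat y_j'/\hat y_j=(M_k^\varepsilon)^{b_{kj}}(x_kx_k')^{-b_{kj}}$. This gives the standard identity on which both halves of the proof rest:
$$\hat y_j'=\hat y_j\left(\frac{M_k^\varepsilon}{M_k^++M_k^-}\right)^{b_{kj}}\qquad(j\ne k).\tag{2}$$

### Graphs

The *graph* of $B$ has an arrow $i\to j$ when $b_{ij}>0$. Mutation at $k$ changes only entries indexed by $k$ and its neighbors. Being an involution, it therefore preserves the vertex sets of the connected components. It also commutes with passing to a principal submatrix $B_J$ with $k\in J$.

Mutation at a source or sink $k$ preserves $A(B)$ and reverses the arrows at $k$. At a source, the exchange relation is
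$$x_kx_k'=p_k^++p_k^-\prod_i x_i^{|b_{ik}|}.\tag{3}$$

Matrix mutation makes sense for real matrices. It preserves skew-symmetry and commutes with conjugation by positive diagonal matrices. Call a positive diagonal matrix $D$ a *symmetrizer* of $B$ if $DB$, or equivalently $D^{1/2}BD^{-1/2}$, is skew-symmetric. Then mutation preserves symmetrizers.

**Lemma 1.** *Let $B$ be a sign-skew-symmetric matrix whose graph is a forest. Then $B$ has a symmetrizer, so it is an exchange matrix. It is mutation equivalent to every sign-skew-symmetric $B'$ with $A(B')=A(B)$.*

*Proof.* The equations $D_{ii}|b_{ij}|=D_{jj}|b_{ji}|$ can be solved edge by edge.

For the last claim it suffices to reverse one arrow $i\to j$. Let $K$ be the component of $i$ when this arrow is deleted. Mutate once at each vertex of $K$, taking tails of arrows before heads. Each vertex is a source when its turn comes. The arrows inside $K$ are reversed twice, and $i\to j$ is reversed once. ∎

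### Evaluation

Fix a seed, and let $G=\mathbb P\times\langle x_1,\dots,x_n\rangle\subset\mathcal F^\times$ be its group of Laurent monomials. Let $\mathcal F_+$ be the semifield of quotients of nonempty sums of elements of $G$. It contains all cluster variables.

The elements of $G$ are linearly independent over $\mathbb Z$, so a sum of them determines its terms. Consequently, *every group homomorphism from $G$ to a semifield extends uniquely to a semifield homomorphism on $\mathcal F_+$*. We call such an extension an *evaluation*.

Call $B$ *finite* if its coefficient-free cluster algebra, with $\mathbb P=\{1\}$, has finitely many cluster variables.

**Lemma 2.** *Conditions (i) and (ii) are equivalent. If they hold, then every principal submatrix $B'_J$ of every $B'$ in the mutation class of $B$ is finite.*

*Proof.* Clearly (i) implies (ii). Assume (ii). There are finitely many possibilities for the tuple $(x_1,\dots,x_n,x_1',\dots,x_n')$ of a seed. By linear independence, the relation $x_kx_k'=M_k^++M_k^-$ then determines $M_k^+$ and $M_k^-$ up to order. These determine $p_k^\pm$ and column $k$ of the matrix. This proves (i).

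Now start at a seed with matrix $B'$. Evaluate $\mathbb P$ and the $x_i$ with $i\notin J$ to $1$, keeping the other $x_i$ as variables. Mutations in $J$ become the coefficient-free mutations for $B'_J$. Hence $B'_J$ is finite. ∎

## 3. Finite type implies Dynkin

**Lemma 3** (after [ARS]). *If $B$ is finite and its graph has no oriented cycle, then $B$ is a Dynkin matrix.*

*Proof.* Work without coefficients. Number the vertices so that all arrows point from smaller to larger indices. In $\mu=\mu_n\cdots\mu_1$ every mutation is at a source, and $\mu(B)=B$. Since $\mu$ permutes the finite set of seeds, the initial seed $\Sigma$ satisfies $\mu^r\Sigma=\Sigma$ for some $r\ge1$.

Evaluate the initial variables to $1$, and let $x_k(m)>0$ be the value of the $k$th variable of $\mu^m\Sigma$. By (3),
$$x_k(m)\,x_k(m+1)=1+\prod_{i<k}x_i(m+1)^{|b_{ik}|}\prod_{i>k}x_i(m)^{|b_{ik}|}.$$
The left side exceeds each of the two terms on the right. Put $u_k=\sum_{m=0}^{r-1}\log x_k(m)$. Taking logarithms and summing over a period gives
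$$2u_k>0,\qquad 2u_k>\sum_i u_i|b_{ik}|.$$
By (R1), $A(B)$ is of finite type. ∎

A *bad cycle* is an induced cycle that is not cyclically oriented. Consider the following conditions on an exchange matrix $B$:

- (a) its mutation class has finitely many elements;
- (b) every proper principal submatrix of a matrix in the class is finite;
- (c) no matrix in the class has a bad cycle.

These conditions are preserved by mutation and inherited by principal submatrices.

Every finite $B$ satisfies them. Lemma 2 gives (a) and (b). The submatrix on a bad cycle would be finite and without oriented cycles, hence Dynkin by Lemma 3. This is impossible because its graph is not a forest.

**Lemma 4.** *Suppose $B$ satisfies (a)–(c), and let $v\in I$. Then mutations at vertices other than $v$ can turn the graph of $B$ into a forest.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial.

Work without coefficients and evaluate the initial variables to $1$. Consider the seeds reached without mutating at $v$. In all of them $x_v=1$, so the other $x_i$ are values of cluster variables for $B_{I\setminus\{v\}}$. By (a) and (b), the positive number $\hat y_v=\prod_i x_i^{b_{iv}}$ takes finitely many values on these seeds.

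Pass to a seed where $\hat y_v$ is smallest. The fraction in (2) lies strictly between $0$ and $1$. So if $b_{kv}>0$ for some $k$, then $\mu_k$ would decrease $\hat y_v$. Hence $v$ is a source.

Delete $v$, and let $K$ be a component of the remaining graph. Then $K$ contains at most one neighbor of $v$. Otherwise, take a shortest path among all paths in $K$ that join two distinct neighbors of $v$. Together with $v$ it forms an induced cycle, which is bad because $v$ is a source.

Let $u\in K$ be the neighbor of $v$, or any vertex of $K$ if there is none. By induction, mutations in $K\setminus\{u\}$ turn the graph on $K$ into a forest. At every step the mutated vertex has no neighbors outside $K$, so only entries in $K\times K$ change.

Do this for each $K$. The resulting forests are each joined to $v$ by at most one edge, so the whole graph is a forest. ∎

**Proof of (ii)⇒(iv).** By Lemma 2, $B$ is finite. Mutate its graph to a forest by Lemma 4, and apply Lemma 3. ∎

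## 4. Positivity of denominators

Fix a seed $\Sigma$ of any cluster algebra and one of its variables $x=x_k$. Let
$$d:\mathcal F_+\to(\mathbb Z,\max,+)$$
be the evaluation with $d(x)=-1$, and $d=0$ on $\mathbb P$ and on the other variables of $\Sigma$. There is no cancellation in a sum of monomials, so $-d(f)$ is the order of vanishing of $f$ along $x=0$. We call $d$ the *pole order* at $(\Sigma,x)$.

**Proposition 5.** *Every cluster variable $z\ne x$ satisfies $d(z)\ge0$.*

The idea is that $d(z)<0$ would make $x$ a divisor of $z$ in a ring contained in the Laurent ring of every seed.

*Proof.* **Step 1: generic coefficients.** Let $\mathbb U$ be the semifield of subtraction-free rational functions in indeterminates $t_1,\dots,t_n$, with $\oplus$ the usual addition. Addition in the group ring $\mathbb{ZU}$ is formal and distinct from $\oplus$.

Take the seed over $\mathbb U$ with the same matrix as $\Sigma$ and with $y_j=t_j$. Sending $t_j$ to the coefficient $y_j$ of $\Sigma$ defines a semifield homomorphism $\mathbb U\to\mathbb P$. The resulting evaluation, with $x_j\mapsto x_j$, commutes with mutations and with $d$. It therefore suffices to treat $\mathbb P=\mathbb U$.

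By (1), the coefficients $y_1,\dots,y_n$ of any seed now generate $\mathbb Q(t_1,\dots,t_n)$, so they are algebraically independent.

**Step 2: valuations.** Take any seed, with monomial group $G$ and Laurent ring $L=\mathbb ZG$, and fix $i\in I$. The order of vanishing along $y_i=0$ is a group homomorphism $e_i:\mathbb P\to\mathbb Z$. Extend it to $G$ by $e_i(x_j)=0$ for all $j$. Then $e_i(\hat y_i)=1$ and $e_i(\hat y_j)=0$ for $j\ne i$.

Let $H_i$ be the group of monomials in $\ker e_i$ that do not involve $x_i$. Since $\hat y_i$ does not involve $x_i$, we have
$$G=H_i\times\langle x_i\rangle\times\langle\hat y_i\rangle,\qquad L_i:=\mathbb{ZP}[x_j^{\pm1}:j\ne i]=\mathbb ZH_i[\hat y_i^{\pm1}].$$
So $\mathcal F$ is the field of rational functions over $\operatorname{Frac}\mathbb ZH_i$ in the two variables $x_i$ and $w_i:=1+\hat y_i$.

Let $\nu_i$ be the valuation on $\mathcal F$ given by the order of vanishing at the point $x_i=w_i=0$. On a polynomial in $x_i,w_i$ it is the lowest total degree of a term. On an element of $G$ it is the exponent of $x_i$.

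The local ring of this point is $S_{\mathfrak p}$, where
$$S=L_i[x_i],\qquad \mathfrak p=(x_i,w_i),\qquad S/\mathfrak p=\mathbb ZH_i.$$
This subring of $\mathcal F$ determines $\nu_i$. Indeed, for nonzero $f\in S_{\mathfrak p}$, the value $\nu_i(f)$ is the largest $r$ such that $f$ lies in the $r$th power of the maximal ideal.

**Step 3: $\mu_k$ preserves $\nu_i$ for $k\ne i$.** Use primes for the mutated seed.

First, $P_k\notin\mathfrak p$. If $b_{ik}\ne0$, one term of $P_k$ is divisible by $x_i$ and the other is a unit of $S$. If $b_{ik}=0$, then $P_k=M_k^-(1+\hat y_k)$, where $M_k^-$ is a unit of $S$ and $\hat y_k\in H_i$. In both cases $P_k$ is nonzero in $\mathbb ZH_i$. By symmetry, $P_k\notin\mathfrak p'$.

Since $x_kx_k'=P_k$, the rings $S[1/P_k]$ and $S'[1/P_k]$ coincide. Call this ring $T$. We claim that
$$\hat y_i'\equiv\hat y_i\pmod{x_iT}.$$
If $b_{ki}=0$, this is immediate from (2). Otherwise let $\varepsilon$ be the sign of $b_{ki}$. Then $b_{ik}$ has sign $-\varepsilon$, so $x_i$ divides $M_k^{-\varepsilon}$ and does not occur in $M_k^\varepsilon$. Thus $M_k^\varepsilon/P_k$ is a unit of $T$ congruent to $1$ modulo $x_i$, and the claim again follows from (2).

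Hence $\mathfrak pT=\mathfrak p'T$, and $S_{\mathfrak p}=T_{\mathfrak pT}=S'_{\mathfrak p'}$. Therefore $\nu_i'=\nu_i$.

**Step 4: an invariant ring.** We show that
$$R=\{f\in L:\ \nu_i(f)\ge0\text{ for all }i\}$$
is the same for all seeds.

Write $f\in L$ as $\sum_m a_mx_k^m$ with $a_m\in L_k$. Then $\nu_k(f)=\min_m\bigl(m+\nu_k(a_m)\bigr)$. So $\nu_k(f)\ge0$ exactly when $w_k^m$ divides $a_{-m}$ in $L_k$ for all $m>0$. Since $x_k'=M_k^-w_k/x_k$ and $M_k^-$ is a unit of $L_k$, this says
$$\{f\in L:\nu_k(f)\ge0\}=L_k[x_k]+L_k[x_k'].$$
The right side is unchanged by $\mu_k$. By Step 3, so are the remaining conditions $\nu_i\ge0$. Thus $R$ is independent of the seed.

Each cluster variable lies in $R$, as one sees from a seed containing it. In particular, we have proved the Laurent phenomenon.

**Step 5: conclusion.** Return to $\Sigma$ and $x=x_k$, and let $z$ be a cluster variable with $d(z)<0$. Since $z\in L$, this means $z/x\in L_k[x_k]$, so $\nu_k(z/x)\ge0$. For $i\ne k$ we have $\nu_i(z/x)=\nu_i(z)\ge0$. Hence both $x$ and $z/x$ lie in $R$.

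Now use a seed containing $z$ to describe $R$. In its Laurent ring, $z=x\cdot(z/x)$ is a unit, so $x$ is a unit. The units in the integral group ring of a torsion-free abelian group are the group elements up to sign. So $\pm x$ is a Laurent monomial in this seed.

The valuations of this seed are nonnegative on $x$ and on $z/x$, so both have nonnegative exponents. Thus $x=\pm q$ or $x=\pm qz$ with $q\in\mathbb P$. As $x\notin\mathbb{ZP}$ and $x,z\in\mathcal F_+$, we must have $x=qz$.

Finally, evaluate in $\mathbb P$ by the identity on $\mathbb P$ and $x_i\mapsto1$. Because $p_j^+\oplus p_j^-=1$, the exchange relations send every cluster variable to $1$. So $q=1$ and $z=x$. ∎

## 5. Dynkin implies finite type, and the type is unique

**Proposition 6.** *If $B$ is a Dynkin matrix, then $\mathcal A(B,\mathbf p)$ has exactly $n+N$ cluster variables.*

*Proof.* By Lemma 1 we may assume that all arrows go from $I_+$ to $I_-$, for a bipartition of the graph. Let $k_1\dots k_N$ be the reduced word for $w_0$ obtained by concatenating the words (R3) of the components. Starting from the initial seed $\Sigma_0$, put $\Sigma_m=\mu_{k_m}\Sigma_{m-1}$. Each block of the word reverses all arrows of its component, so every one of these mutations is at a source.

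For any pole order $d$, record its values on the variables $x_{1;m},\dots,x_{n;m}$ of $\Sigma_m$ in the vector
$$\delta_m=\sum_i d(x_{i;m})\,\alpha_i .$$
Write $\delta_m\ge0$ if all its coordinates are nonnegative. Applying $d$ to (3) gives
$$d(x_k')=-d(x_k)+\max\Bigl(0,\ \sum_i|b_{ik}|\,d(x_i)\Bigr).$$
When the sum is nonnegative, this is the formula for the reflection $s_k$. Therefore
$$\delta_{m-1}\ge0\quad\Longrightarrow\quad\delta_m=s_{k_m}\delta_{m-1}.\tag{4}$$

*Every cluster variable occurs in one of $\Sigma_0,\dots,\Sigma_N$.* Suppose $x$ does not, and let $d$ be the pole order at $x$ in some seed containing it. By Proposition 5, $\delta_m\ge0$ for all $m$. By (4),
$$\delta_N=s_{k_N}\cdots s_{k_1}\delta_0=w_0\delta_0.$$
But $w_0$ sends nonnegative vectors to nonpositive ones, so $\delta_0=0$. The exchange relations then force $d=0$ on all cluster variables. This contradicts $d(x)=-1$.

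*A variable that is removed does not return.* Let $x$ be the variable removed at step $m$, and let $d$ be the pole order at $(\Sigma_{m-1},x)$. Then $\delta_m=\alpha_{k_m}$. For $m\le r\le N$ the word $k_r\dots k_m$ is reduced. By (4), (R2) and induction on $r$,
$$\delta_r=s_{k_r}\cdots s_{k_{m+1}}\alpha_{k_m}\ge0 .$$
Since $d(x)=-1$, the variable $x$ does not occur in $\Sigma_r$. So each of the $N$ steps creates a new variable. ∎

This proves (iv)⇒(ii). Hence (i), (ii) and (iv) are equivalent.

**Proof of (B).** Lemma 1 gives the first assertion and the "if" part.

For the converse we compare the same invariants as in [FZ2]. Mutation preserves components, so we may assume that the two mutation equivalent Dynkin matrices are connected. They have the same $n$ and the same symmetrizer, which is unique up to a scalar. By Proposition 6 they have the same $N$.

Up to order and scaling, the symmetrizer is $(1,2,\dots,2)$ and $(1,\dots,1,2)$ for the two types $B_n,C_n$. It is $(1,1,2,2)$ for $F_4$, $(1,3)$ for $G_2$, and $(1,\dots,1)$ for the simply laced types. It remains to separate the simply laced types. For them, $N$ equals $n(n+1)/2$ for $A_n$, $n(n-1)$ for $D_n$ with $n\ge4$, and $36,63,120$ for $E_6,E_7,E_8$. For each fixed $n$ these numbers are distinct. ∎

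This completes the proof of the classification [FZ2, Theorem 1.4].

## 6. The criterion $|b_{ij}b_{ji}|\le3$

The implication (ii)⇒(iii) follows from Lemmas 2 and 3, applied to $2\times2$ principal submatrices.

We prove (iii)⇒(iv) by induction on $n$. Note that (iii) is preserved by mutation and inherited by principal submatrices. Call $|b_{ij}b_{ji}|$ the *weight* of the edge $ij$.

**Step 1: there are no bad cycles.** Otherwise, choose a matrix satisfying (iii) whose graph is a bad cycle of least length $\ell$. We may assume that it contains a path $i\to k\to j$. If it does not, every vertex is a source or a sink, and any one mutation produces a bad cycle with such a path.

Mutation at $k$ increases $b_{ij}$ and decreases $b_{ji}$, each by at least $1$. If $\ell=3$, there was already an arrow $i\to j$, so its new weight is at least $4$. If $\ell>3$, mutating at $k$ and deleting $k$ leaves a shorter bad cycle. Both outcomes are contradictions.

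**Step 2: reduction to a forest.** Let $B$ satisfy (iii). Condition (a) of §3 holds because all entries in the mutation class have absolute value at most $3$. Condition (b) holds by induction and Proposition 6. Condition (c) is Step 1. By Lemma 4 we may assume that the graph of $B$ is a forest.

**Step 3: the forest is Dynkin.** We use the following fact from the usual classification of Dynkin diagrams; see [Hum, §§2.5–2.7, 4.7].

**(R4)** A tree with weights in $\{1,2,3\}$ that is not a Dynkin diagram contains one of the following: an extended Dynkin tree of type $\tilde B,\tilde C,\tilde D,\tilde E$ or $\tilde F$, or a two-edge path with weights $3$ and $a\ge1$. For $a=1$ this path is $\tilde G_2$. Each extended Dynkin tree is obtained from a connected Dynkin diagram by adding a leaf that represents the negative of the highest root.

Suppose $B$ is not Dynkin, and restrict it to such a subtree $J\cup\{v\}$. Here $J$ is a connected Dynkin diagram with highest root $\theta$, and the leaf $v$ is attached to $u\in J$. For the two-edge path, $J$ is $G_2$ and $uv$ has weight $a$.

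By Lemma 1 we may assume that $v\to u$ and that all arrows in $J$ go from $J_+$ to $J_-$, for a bipartition of $J$. Conjugate the matrix to the real skew-symmetric matrix $C=D^{1/2}BD^{-1/2}$. Its entries satisfy $c_{ij}^2=|b_{ij}b_{ji}|$, and this persists under mutation. So it suffices to produce an entry that is at least $2$.

Rescale all roots of $J$ to have squared length $2$. Then $s_k\alpha_j=\alpha_j+|c_{kj}|\alpha_k$ for $j\ne k$. By (R4),
$$(\theta,\alpha_j)=0\quad(j\ne u),\qquad 0<(\theta,\alpha_u)\le c_{vu},$$
with equality on the right except for the paths with $a>1$. Define a linear form $\lambda$ by $\lambda(\alpha_j)=c_{vj}$ for $j\in J$. If $\theta_u$ is the coefficient of $\alpha_u$ in $\theta$, then
$$\lambda(\theta)=\theta_uc_{vu}\ \ge\ \theta_u(\theta,\alpha_u)=(\theta,\theta)=2.$$

Mutate along the word $k_1k_2\dots$ given by (R3) for $J$. We claim that after $m$ steps
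$$c_{vj}=\lambda(s_{k_1}\cdots s_{k_m}\alpha_j)\qquad(j\in J).\tag{5}$$
This holds for $m=0$. Assume it after $m-1$ steps, and put $k=k_m$. Then $c_{vk}=\lambda(\beta_m)\ge0$, because $\beta_m=s_{k_1}\cdots s_{k_{m-1}}\alpha_k$ is a positive root. Also $k$ is a source of the graph on $J$. So $\mu_k$ negates $c_{vk}$ and replaces each other $c_{vj}$ by $c_{vj}+|c_{kj}|c_{vk}$. This proves (5).

By (R2), the roots $\beta_m$ run through all positive roots of $J$. When $\beta_m=\theta$, we get $c_{vk_m}\ge2$ just before step $m$. This is an edge of weight at least $4$, contradicting (iii). Hence $B$ is Dynkin, and the Theorem is proved. ∎
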